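# The Product of Linear Time and S5 is Finitely Axiomatisable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product logic $\mathbf{K4.3}\times\mathbf{S5}$ describes a fixed collection of objects evolving along an arbitrary linear flow of time. It is the one-variable fragment of first-order modal logic over linear frames with constant domains. The logic has long been known to be decidable, but whether it is finitely axiomatisable has been an open problem. We show that it is: three explicit axioms, added to the axioms of the two components and commutativity, give a complete system. The same three axioms also yield finite axiomatisations of $\mathbf{S4.3}\times\mathbf{S5}$ and of the product of rational time with $\mathbf{S5}$. The proof uses final points of the canonical model to replace infinite alternations of formulas by single clusters. We show that the sets of moments visited by these clusters are nested or disjoint, so that alternations of any number of formulas are controlled by an axiom about two.

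## 1 Introduction

Consider a collection of processes that share a clock. We may wish to say that some process is currently waiting, or that every waiting process will later be served. If nothing is assumed about time except that it is linear, the laws governing such statements form the product logic $\mathbf{K4.3}\times\mathbf{S5}$. One modality moves forward in time and the other ranges over the processes.

Gabbay and Shehtman [8] showed that many products are axiomatised by the axioms of their components together with commutation principles. Their theorem covers $\mathbf{K4}\times\mathbf{S5}$ and $\mathbf{S4}\times\mathbf{S5}$. It does not cover linear time, where these principles are insufficient [7]. Kurucz and Marcelino [11] proved that several products with a linear component, including $\mathbf{K4.3}\times\mathbf K$, have no finite axiomatisation. The case of $\mathbf{K4.3}\times\mathbf{S5}$ falls outside both results. This logic is decidable [13, 7], and Kurucz and Marcelino [12] showed that its finite frames can be recognised effectively, leaving its finite axiomatisability open. More recent work gives further negative results for products [9] and positive results for products of $\mathbf{S5}$ with logics of finite depth [14]. To our knowledge, the question for linear time has remained unanswered.

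We answer it positively. The main obstacle is that a process may alternate infinitely often between formulas $\psi_1,\dots,\psi_n$ and then leave all of them behind. Such an alternation is a *tangle*. Every other process must pass through the same stretch of time, and saying so seems to require a new axiom for each $n$. Tangles are indeed the reason why dynamic topological logic is not finitely axiomatisable [4].

We build on the treatment of tangles by Fernández-Duque and Montacute [5], which refines Fine's method of final points [6]. They pass to final points of the canonical model, where a tangle is witnessed by a single reflexive cluster. They then assemble finite *stories* that are only required to respect a finite set of formulas. We follow the same plan, although our stories are different objects. The new observation is that, in a product with linear time, the sets of moments visited by two clusters are nested or disjoint. This reduces $n$-fold tangles to binary ones. The last step of our proof uses quasimodels in the sense of [7, 10], built by inserting points under constraints on intervals, as in Burgess [2].

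### 1.1 Products with linear time in computer science

Products with $\mathbf{S5}$ describe synchronous parallel processes [13] and the knowledge of an agent who neither learns nor forgets [7]. They are also the simplest non-trivial monodic fragments of first-order temporal logic, which are used for temporal databases and temporal description logics [10, 7].

### 1.2 Outline

Section 2 fixes notation, and Section 3 introduces the axioms and proves soundness. Section 4 derives the basic properties of the canonical model. Section 5 uses final points to analyse the passage from one cluster to the next. Section 6 introduces stories and shows that they can be refined to accommodate any further process. Section 7 proves completeness, and Section 8 concludes.

## 2 Preliminaries

Formulas are built from propositional variables using $\neg$, $\wedge$ and two unary modalities $\Diamond$ and $\exists$, whose duals are $\Box$ and $\forall$. We put $\Diamond^+\varphi:=\varphi\vee\Diamond\varphi$ and $\Box^+\varphi:=\varphi\wedge\Box\varphi$.

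**Definition 2.1 (linear frame).** A *linear frame* is a pair $\langle T,\sqsubset\rangle$ such that $\sqsubset$ is transitive, and $x\sqsubset y$ and $x\sqsubset z$ together imply $y\sqsubseteq z$ or $z\sqsubseteq y$. Here $\sqsubseteq$ is the reflexive closure of $\sqsubset$.

Points of a linear frame may be reflexive or irreflexive. We call $y$ a *successor* of $x$ if $x\sqsubset y$. We write $x\equiv y$ if $x\sqsubseteq y\sqsubseteq x$, and call $C(x):=\{y:y\equiv x\}$ the *cluster* of $x$. The relation $\sqsubseteq$ is total on each set ${\uparrow}x:=\{y:x\sqsubseteq y\}$.

Linear frames are exactly the frames of $\mathbf{K4.3}$, the normal logic axiomatised by $\Diamond\Diamond p\to\Diamond p$ and
$$\Diamond p\wedge\Diamond q\to\Diamond(p\wedge\Diamond q)\vee\Diamond(p\wedge q)\vee\Diamond(q\wedge\Diamond p).$$

**Definition 2.2 (product).** A *product model* consists of a linear frame $\langle T,\sqsubset\rangle$, a non-empty set $D$ and a valuation on $T\times D$. The modalities are interpreted as follows:

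- $(t,d)\models\Diamond\varphi$ iff $(t',d)\models\varphi$ for some $t'\sqsupset t$;
- $(t,d)\models\exists\varphi$ iff $(t,e)\models\varphi$ for some $e\in D$.

For a logic $\Lambda_0\supseteq\mathbf{K4.3}$, the logic $\Lambda_0\times\mathbf{S5}$ is the set of formulas true throughout all product models whose first component is a $\Lambda_0$-frame.

Allowing an arbitrary equivalence relation on $D$ gives the same logic, as one sees by taking generated submodels.

## 3 The axioms

Let $\mathbf L$ be the least normal bimodal logic containing $\mathbf{K4.3}$ for $\Diamond$, $\mathbf{S5}$ for $\exists$, and the following formulas. Its rules are modus ponens, substitution and the two necessitation rules.

$$\begin{aligned}
\mathrm{Com}:=\ &\Diamond\exists p\leftrightarrow\exists\Diamond p\\[2pt]
\mathrm{Fwd}:=\ &\Diamond q\wedge\exists\big(\Diamond m\wedge\Box(\Diamond m\to\forall\neg q)\big)\to\Diamond(\exists m\wedge\Diamond^+q)\\[2pt]
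\mathrm{Bwd}:=\ &\Diamond\big(m\wedge\exists(q\wedge\Box^+r)\big)\wedge\Box(\Diamond m\to\forall p)\to\exists\big(\Diamond q\wedge\Box(p\vee r)\big)\\[2pt]
\mathrm{Lim}:=\ &\sigma\wedge\Box^+\big(\sigma\to\forall p\wedge\Diamond(\forall p_1\wedge\Diamond(\forall p_2\wedge\sigma))\big)\wedge\Box(\Diamond m\to\sigma\vee\forall p')\\
&\quad\wedge\Diamond\big(m\wedge\neg\sigma\wedge\exists(q\wedge\Box^+r)\big)\ \to\ \exists\big(\varepsilon\wedge\Box(\varepsilon\vee\Box^+(p'\vee r))\big)
\end{aligned}$$

In $\mathrm{Lim}$ we use the abbreviations $\sigma:=\Diamond s$ and $\varepsilon:=p\wedge\Diamond(p_1\wedge\Diamond(p_2\wedge\Diamond q))$.

Informally, $\mathrm{Fwd}$ and $\mathrm{Bwd}$ say that an interval of time seen by one process can be crossed by any other, forwards and backwards. $\mathrm{Lim}$ is the backward principle for an interval containing an infinite alternation of $p_1$ and $p_2$.

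**Lemma 3.1 (soundness).** $\mathbf L\subseteq\mathbf{K4.3}\times\mathbf{S5}$.

*Proof.* Only the last three axioms need attention. Recall that any two successors $u,t'$ of a time $t$ satisfy $u\sqsubset t'$ or $t'\sqsubseteq u$.

Suppose that the antecedent of $\mathrm{Fwd}$ holds at $(t,e)$, with the quantifier witnessed by $d$. Choose $u,t'\sqsupset t$ with $(u,e)\models q$ and $(t',d)\models m$. If $u\sqsubset t'$, then $\forall\neg q$ holds at time $u$, which is impossible. Hence $t'\sqsubseteq u$ and $(t',e)\models\exists m\wedge\Diamond^+q$.

Suppose that the antecedent of $\mathrm{Bwd}$ holds at $(t,d)$. Choose $t'\sqsupset t$ and $e$ with $(t',d)\models m$ and $(t',e)\models q\wedge\Box^+r$. Then $(t,e)\models\Diamond q$. For $u\sqsupset t$, the point $(u,e)$ satisfies $p$ if $u\sqsubset t'$, and satisfies $r$ otherwise.

For $\mathrm{Lim}$, choose $t'$ and $e$ in the same way, with $(t',d)\models\neg\sigma$ in addition. Once $\sigma$ fails for $d$, it fails at all later times. So every $u\sqsupseteq t$ with $(u,d)\models\sigma$ satisfies $u\sqsubset t'$, and the second conjunct gives $(u,e)\models\varepsilon$. This applies in particular to $u=t$. Now let $u\sqsupset t$ with $(u,d)\models\neg\sigma$, and let $v\sqsupseteq u$. Then $(v,e)$ satisfies $p'$ if $v\sqsubset t'$, and satisfies $r$ otherwise. Thus $(u,e)\models\Box^+(p'\vee r)$. ∎

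**Example 3.2.** Commutativity alone does not suffice. Take two disjoint reflexive chains
$$F_1\sqsubset x\sqsubset y\sqsubset F_2,\qquad F_3\sqsubset z\sqsubset u\sqsubset F_4,$$
where each $F_i$ is a three-point cluster. Interpret $\exists$ by an equivalence relation with three classes $a,b,c$, each meeting every $F_i$, such that $x,z\in a$, $y\in b$ and $u\in c$. Every point sees all three classes and is seen from all three, so $\mathrm{Com}$ is valid. However, $\mathrm{Fwd}$ fails at $z$ when $m=\{y\}$ and $q=\{u\}$. The two chains disagree about whether $b$ or $c$ comes first.

## 4 The canonical model

Fix a consistent normal extension $\Lambda$ of $\mathbf L$. Let $W$ be the set of maximal $\Lambda$-consistent sets, and let $\sqsubset$ and $\sim$ be the canonical relations for $\Diamond$ and $\exists$. We use the following standard facts [1].

The frame $\langle W,\sqsubset\rangle$ is linear and $\sim$ is an equivalence relation. By $\mathrm{Com}$, if $x\sqsubset y$ and $x\sim z$, then $z\sqsubset z'$ for some $z'\sim y$. We identify a formula with the set of points containing it. These sets are the clopen sets of a compact Hausdorff topology in which $\sqsubset$ and $\sim$ are closed relations. Hence images and preimages of closed sets under these relations are closed.

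The next lemma is due to Esakia [3].

**Lemma 4.1.** Let $\chi(p_1,\dots,p_n)$ be built from variables using $\wedge,\vee,\Diamond,\Box,\exists$, and let $F_1,\dots,F_n\subseteq W$ be closed. Then $\chi(F_1,\dots,F_n)$ is the intersection of the sets $\chi(U_1,\dots,U_n)$, where $U_i\supseteq F_i$ is clopen. In particular, it is closed.

*Proof.* Each of the five operations commutes with downward directed intersections of closed sets. For $\Diamond$ and $\exists$ this follows from compactness. ∎

**Lemma 4.2 (final and initial points).** Every non-empty closed set $F\subseteq W$ has a $\sqsubseteq$-maximal and a $\sqsubseteq$-minimal point. If $F\subseteq{\uparrow}x$ for some $x$, these are greatest and least points of $F$.

*Proof.* By compactness, every chain in $F$ has an upper and a lower bound in $F$. Apply Zorn's lemma. ∎

**Definition 4.3 (moments and alphabets).** A *moment* is an equivalence class $[x]$ of $\sim$. We put
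$$B(x,y):=\bigcup\{[v]:x\sqsubset v\sqsubset y\},\qquad A(x):=B(x,x),$$
and call $A(x)$ the *alphabet* of $x$. For $P\subseteq W$, we write $z\to_Pz'$ if $z\sqsubset z'$ and every successor $u$ of $z$ outside $P$ satisfies $z'\sqsubseteq u$.

The sets $B(x,y)$ are closed. If $x$ is irreflexive, then $A(x)$ is empty. Otherwise $A(x)$ is the union of the moments that meet $C(x)$. Note that $z\to_Pz'$ places no restriction on the cluster of $z'$.

**Lemma 4.4.** Suppose that $x\sqsubset y$ and that the clopen set $U$ contains every $v$ with $x\sqsubset v\sqsubset y$. Then $x\in\Box(\Diamond m\to U)$ for all sufficiently small clopen neighbourhoods $m$ of $y$.

*Proof.* The set $\{w:x\sqsubset v\sqsubset w\text{ for some }v\notin U\}$ is closed and omits $y$. Any $m$ disjoint from it will do. ∎

**Lemma 4.5 (transfer).** Let $x\sqsubset y$ and $P=B(x,y)$.

1. For every $z\sim x$ there is $z'\sim y$ with $z\to_Pz'$.
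2. For every $z'\sim y$ there is $z\sim x$ with $z\to_Pz'$.

*Proof.* (1) The closed set $\{v\sqsupset z:v\sim y\}$ is non-empty by $\mathrm{Com}$. Let $z'$ be a least point of it, and consider $u\sqsupset z$ outside $P$. Let $q$ be a clopen neighbourhood of $u$ disjoint from $P$. By Lemma 4.4 with $U=\forall\neg q$, the antecedent of $\mathrm{Fwd}$ holds at $z$ for all sufficiently small $m\ni y$. The consequent is monotone in $m$ and $q$, so it holds for all clopen neighbourhoods of $y$ and $u$. Lemma 4.1 gives $v\sim y$ with $z\sqsubset v\sqsubseteq u$. Hence $z'\sqsubseteq u$.

(2) Take clopen sets $p\supseteq P$, $q\ni z'$ and $r\supseteq{\uparrow}z'$. Lemma 4.4 with $U=\forall p$ provides $m$ for which the antecedent of $\mathrm{Bwd}$ holds at $x$. By Lemma 4.1,
$$x\in\exists\big(\Diamond\{z'\}\cap\Box(P\cup{\uparrow}z')\big),$$
which is the claim. ∎

**Lemma 4.6 (nesting).** If $x\sim z$, or if $A(x)$ meets $A(z)$, then one of $A(x)$, $A(z)$ includes the other.

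*Proof.* We may assume that both points are reflexive and, moving within their clusters, that $x\sim z$. Suppose that $u\equiv z$ lies outside $A(x)$, and let $y\equiv x$. Since $B(x,y)=A(x)$, Lemma 4.5 gives $z'\sim y$ with $z\to_{A(x)}z'$. Then $z\sqsubset z'\sqsubseteq u\equiv z$, so $y\in A(z)$. Thus $A(x)\subseteq A(z)$. ∎

**Lemma 4.7 (intersection).** Suppose that $x\sqsubset y$, $z\sqsubset u$, $x\sim z$ and $y\sim u$. Then there are $x'\sim x$ and $y'\sim y$ with $x'\sqsubset y'$ and $B(x',y')\subseteq B(x,y)\cap B(z,u)$.

*Proof.* Put $P=B(x,y)$ and $Q=B(z,u)$. By Lemma 4.5 there is $z'\sim y$ with $z\to_Pz'$. Let $u_0$ be the lower of $z'$ and $u$. Then $u_0\sim y$, $z\to_Pu_0$ and $B(z,u_0)\subseteq Q$. Symmetrically, there is $y_0\sim y$ with $x\to_Qy_0$ and $B(x,y_0)\subseteq P$.

By Lemma 4.6 and symmetry, we may assume that $A(u_0)\subseteq A(y_0)$. Since $A(y_0)\subseteq B(x,y_0)\subseteq P$, we get $B(z,u_0)\subseteq P\cup A(u_0)=P$. So the pair $(z,u_0)$ is as required. ∎

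## 5 Final clusters and junctions

We first show that every point lying in an alphabet is connected, through that alphabet, to a cluster that visits all of it.

**Lemma 5.1 (absorption).** Let $x$ be reflexive, $A=A(x)$ and $z\in A$.

1. There is $c\sim x$ such that $z\to_Ac$ and $A\subseteq A(c)$, and such that $u\sqsubseteq c$ whenever $u\in A$ and $z\to_Au$.
2. There is $c\sim x$ such that $c\to_Az$ and $A\subseteq A(c)$.

*Proof.* (1) Consider the set
$$G=\{u\in A\cap{\uparrow}z:u\sqsubseteq w\text{ for every }w\sqsupset z\text{ outside }A\}.$$
It is closed and contains $z$, so it has a greatest point $c$. Let $e\equiv x$. Choose $x'\equiv x$ with $x'\sim c$. Lemma 4.5, applied to $(x',e)$, gives $e'\sim e$ with $c\to_Ae'$.

If $w\sqsupset z$ lies outside $A$, then $c\sqsubseteq w$ and $c\ne w$, so $e'\sqsubseteq w$. Hence $e'\in G$, and therefore $c\sqsubset e'\sqsubseteq c$. This shows that $c$ is reflexive and $A\subseteq A(c)$. Finally, replace $c$ by the point $e'$ obtained for $e=x$.

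(2) Let $G$ be the set of all $u\in A$ such that $u\sqsubseteq z$ and $u\in\Box(A\cup{\uparrow}z)$. It is closed and contains $z$, so it has a minimal point $c$. Let $e\equiv x$ and choose $x'\equiv x$ with $x'\sim c$. Lemma 4.5, applied to $(e,x')$, gives $e'\sim e$ with $e'\to_Ac$.

If $w\sqsupset e'$ lies outside $A$, then $c\sqsubseteq w$ and $c\neq w$, so $z\sqsubseteq w$. Hence $e'\in G$, and minimality gives $e'\sqsubset c\sqsubseteq e'$. We conclude as in (1). ∎

**Definition 5.2 (junction).** A pair $(x,y)$ is a *junction* if $x$ is reflexive, $x\sqsubset y$, and every successor $u$ of $x$ satisfies $u\equiv x$ or $y\sqsubseteq u$. It is *proper* if $x\not\equiv y$.

In a proper junction, $C(y)$ is the cluster immediately after $C(x)$. Every junction satisfies $B(x,y)=A(x)\cup A(y)$, and it remains a junction if $x$ and $y$ are moved within their clusters. The next two lemmas transfer junctions forwards and backwards.

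**Lemma 5.3 (exit).** Let $(x,y)$ be a junction such that $A=A(x)$ is disjoint from $D=[y]\cup A(y)$. Let $z\sim x$, and let $c$ be given by Lemma 5.1(1). Then $z$ has a least successor $d$ in $D$, and $(c,d)$ is a junction. If this junction is proper, then $A(c)=A$.

*Proof.* By Lemma 4.5 there is $z'\sim y$ with $z\to_{A\cup D}z'$. As $D$ is closed, $d$ exists, and $d\sqsubseteq z'$. A successor of $z$ outside $A$ is either in $D$ or above $z'$. In both cases it is above $d$, so $z\to_Ad$.

Since $z\to_Ac$, $c\in A$ and $d\notin A$, we have $c\sqsubset d$. Suppose that $c\sqsubset u$ and $d\not\sqsubseteq u$. Then $u\in A$ and $u\sqsubseteq d$, so $z\to_Au$. The choice of $c$ gives $u\equiv c$. Thus $(c,d)$ is a junction. If it is proper, then no point of $C(c)$ is above $d$, so $C(c)\subseteq A$ and $A(c)=A$. ∎

The following lemma is the only place where $\mathrm{Lim}$ is used. The axiom mentions two al\-ternating formulas, whereas the lemma handles any finite number.

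**Lemma 5.4 (limit).** Let $(x,y)$ be a junction and $z'\sim y$. Suppose that $A(x)$ is included in neither $A(y)$ nor $A(z')$, and let $E\subseteq A(x)$ be finite. Then there is a proper junction $(z,d)$ such that $z\sim x$, $E\subseteq A(z)\subseteq A(x)$, and one of the following holds:

- $d=z'$;
- $d\in A(y)$, $A(d)\subseteq A(y)$ and $d\to_{A(y)}z'$.

*Proof.* The junction $(x,y)$ is proper, since $A(x)\neq A(y)$. The sets $A(y)$ and $A(z')$ are nested by Lemma 4.6, so some $x_0\equiv x$ lies outside both. Fix $e\equiv x$ for now, and define
$$\begin{aligned}
\mathit{Early}&=\{u\in A(x):u\sqsubset u_1\sqsubset u_2\sqsubset z'\text{ for some }u_1\sim e,\ u_2\sim x_0\},\\
\mathit{Late}&=\{u:{\uparrow}u\subseteq A(y)\cup{\uparrow}z'\}.
\end{aligned}$$
Both sets are closed by Lemma 4.1.

We claim that some $z_0\in\mathit{Early}$ has all its successors in $\mathit{Early}\cup\mathit{Late}$. Since $y\not\sqsubset x$, there is a formula $s\in x$ with $\Diamond s\notin y$. As $(x,y)$ is a junction, $\sigma=\Diamond s$ holds at a point of ${\uparrow}x$ exactly when that point is in $C(x)$. Take arbitrary clopen sets
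$$p\supseteq A(x),\quad p'\supseteq A(y),\quad p_1\supseteq[e],\quad p_2\supseteq[x_0],\quad q\ni z',\quad r\supseteq{\uparrow}z'.$$
Choose $m\ni y$ by Lemma 4.4 with $U=\sigma\vee\forall p'$. The antecedent of $\mathrm{Lim}$ then holds at $x$: its second conjunct is witnessed by $e$ and $x_0$, and its last conjunct by $y$ and $z'$. Applying Lemma 4.1 to the consequent proves the claim.

Let $z_e$ be a greatest point of the non-empty closed set $\{u\sim x_0:z_0\sqsubset u\sqsubset z'\}$. By the choice of $x_0$, we have $z_e\notin A(y)$ and $z'\not\sqsubseteq z_e$. So no point of $C(z_e)$ is late, and therefore all of them are early. In particular, $z_e\sqsubset u_1\sqsubset u_2\sqsubset z'$ for some $u_1\sim e$ and $u_2\sim x_0$. Maximality gives $u_2\sqsubseteq z_e$. Hence $z_e$ is reflexive and
$$\{e,x_0\}\subseteq A(z_e)\subseteq A(x).$$

By maximality again, no successor of $z_e$ outside $C(z_e)$ is early. These successors are therefore exactly the late successors of $z_e$. They form a closed set containing $z'$; let $d_e$ be a least point of it. Then $(z_e,d_e)$ is a proper junction and $d_e\sqsubseteq z'$. If $d_e\equiv z'$, we take $d_e=z'$. Otherwise, lateness of $d_e$ gives $C(d_e)\subseteq A(y)$ and $d_e\to_{A(y)}z'$.

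Now let $e$ range over finitely many points of $C(x)$ whose moments cover $E\cup\{x\}$. The alphabets $A(z_e)$ all contain $x_0$, so they form a chain by Lemma 4.6. Choose $e$ for which $A(z_e)$ is largest. Then $E\cup\{x\}\subseteq A(z_e)$. Take $d=d_e$, and take $z\equiv z_e$ with $z\sim x$. ∎

## 6 Stories and threads

Fix a finite set $\Phi$ of formulas closed under subformulas. The *type* of $x\in W$ is $\mathrm{tp}(x):=x\cap\Phi$. The *state* of a moment is the set of types of its points. For a type $\tau$, put
$$n(\tau):=\{\psi:\Diamond\psi\in\tau\},\qquad n^+(\tau):=n(\tau)\cup\{\psi\in\tau:\Diamond\psi\in\Phi\}.$$
We write $n(x)$ and $n^+(x)$ for $n(\mathrm{tp}(x))$ and $n^+(\mathrm{tp}(x))$. Note that $x\sqsubset y$ implies $n^+(y)\subseteq n(x)\subseteq n^+(x)$.

A type $\tau$ is *$X$-idle* if $n(\tau)=n^+(\tau)=X$. Let $I(X)$ be the union of the moments whose states contain an $X$-idle type. The inclusions just noted give the following two facts.

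- **(I1)** If $x\sqsubset y$ and $n(x)=n^+(y)=X$, then $B(x,y)\subseteq I(X)$.
- **(I2)** If $x$ is reflexive, then every point of $C(x)$ has an $n^+(x)$-idle type. Hence $A(x)\subseteq I(n^+(x))$ for every $x$.

**Definition 6.1 (link).** A *plain link* is a pair $(x,y)$ with $x\sqsubset y$. A *gap link* is a junction $(x,y)$. Each link is tagged as being of one of these two kinds, and it *leads from* $[x]$ *to* $[y]$.

Let $\tau$ and $\tau'$ belong to the states of $[x]$ and $[y]$ respectively, and put $X=n(\tau)$ and $Y=n^+(\tau')$. The pair $(\tau,\tau')$ *passes*

- the plain link $(x,y)$ if $X=Y$ and $B(x,y)\subseteq I(X)$;
- the gap link $(x,y)$ if $Y\subseteq X$, $A(x)\subseteq I(X)$, $A(y)\subseteq I(Y)$, and each $\psi\in X\setminus Y$ belongs to an $X$-idle type of some point of $A(x)$.

A gap link stands for an infinite alternation through $A(x)$, after which the formulas in $X\setminus Y$ never hold again. Passing a link depends on the sets $A(x)$, $A(y)$ and $B(x,y)$ only through the *states occurring in them*, that is, the states of the moments they include.

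**Lemma 6.2.** Let $(x,y)$ and $(z,z')$ be junctions with $x\sim z$, $y\sim z'$ and $A(y)\subseteq A(z')$. Suppose that every state occurring in $A(x)$ occurs in $A(z)$, and that the converse holds if $(z,z')$ is proper. Then $(\mathrm{tp}(z),\mathrm{tp}(z'))$ passes the gap link $(x,y)$.

*Proof.* The three inclusions follow from $z\sqsubset z'$ and (I2). A formula in $n(z)\setminus n^+(z')$ holds at a successor $u$ of $z$ with $z'\not\sqsubseteq u$. Then $u\equiv z$ and $(z,z')$ is proper. So $\mathrm{tp}(u)$ is $n(z)$-idle, and it is the type of some point of $A(x)$. ∎

**Definition 6.3 (story and thread).** A *story* is a finite sequence of moments $a_0,\dots,a_k$, possibly with repetitions, together with a link from $a_i$ to $a_{i+1}$ for each $i<k$. It is *within* $P\subseteq W$ if $a_1,\dots,a_{k-1}\subseteq P$ and $B(x,y)\subseteq P$ for each of its links $(x,y)$.

A *thread* is a sequence of types $\tau_0,\dots,\tau_k$, with $\tau_i$ in the state of $a_i$, such that each consecutive pair passes the corresponding link.

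A story with $k\geq1$ *refines* a link $\ell$ if it has the same first and last moments as $\ell$, and every pair of types that passes $\ell$ is the pair of endpoints of a thread. A *refinement* of a story is obtained by replacing links with stories that refine them.

Thus a refinement keeps the old positions and may insert new ones, and every thread extends to the refinement.

**Lemma 6.4 (refinement).**

1. A story from $[x]$ to $[y]$ that has at least one link and is within $B(x,y)$ refines the plain link $(x,y)$.
2. Let $(x,y)$ and $(x',y')$ be gap links such that the same states occur in $A(x)$ and $A(x')$, and $A(y')\subseteq A(y)$. Suppose that:
   - either $x'\sim x$ and $\mathfrak S_1$ has no links, or $x'\in A(x)$ and $\mathfrak S_1$ is a story within $A(x)$ from $[x]$ to $[x']$;
   - either $y'\sim y$ and $\mathfrak S_2$ has no links, or $y'\in A(y)$ and $\mathfrak S_2$ is a story within $A(y)$ from $[y']$ to $[y]$.

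   Then the concatenation of $\mathfrak S_1$, $(x',y')$ and $\mathfrak S_2$ refines the gap link $(x,y)$.

*Proof.* Let $(\tau,\tau')$ pass the original link, with $X=n(\tau)$ and $Y=n^+(\tau')$. In (1), put any $X$-idle type at each new position. In (2), put any $X$-idle types at the new positions before the link $(x',y')$, and any $Y$-idle types at those after it. Such types exist because $(\tau,\tau')$ passes the original link, and the result is a thread by Definition 6.1. ∎

We now show that stories can accommodate new threads. The main step turns the points between $z$ and $z'$ into a thread, while keeping the story within a prescribed set.

**Lemma 6.5.** Let $x\sqsubset y$, $P=B(x,y)$ and $z'\sim y$. Suppose that $z\to_Pz'$ and $z\in[x]\cup P$. Then there is a story within $P$ from $[z]$ to $[y]$, with at least one link, that has a thread from $\mathrm{tp}(z)$ to $\mathrm{tp}(z')$.

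*Proof.* We keep $x,y,z'$ fixed and use induction on the size of $X=n(z)$.

Suppose first that $n^+(z')=X$. Choose $v\sim z$ with $x\sqsubseteq v\sqsubset y$, so that $B(v,y)\subseteq P$. Lemma 4.7, applied to $(v,y)$ and $(z,z')$, gives a plain link $(x',y')$ from $[z]$ to $[y]$ with $B(x',y')\subseteq P\cap B(z,z')$. By (I1), the pair $(\mathrm{tp}(z),\mathrm{tp}(z'))$ passes it.

Now suppose that $n^+(z')\neq X$. As $u$ ranges over the successors of $z$, the sets $n^+(u)$ form a finite chain with union $X$, so one of them is $X$. By Lemma 4.2, let $c$ be a greatest successor of $z$ with $n^+(c)=X$, and let $d$ be a least successor of $z$ with $n^+(d)\ne X$. Then $c\sqsubset d\sqsubseteq z'$ and $d\not\sqsubseteq c$, and each successor of $c$ is in $C(c)$ or above $d$.

Since $z'\not\sqsubseteq c$, every $u$ with $z\sqsubset u\sqsubseteq c$ lies in $P$. Hence $c\in P$, $A(c)\subseteq P$ and $B(z,c)\subseteq P$. By (I1), the pair $(\mathrm{tp}(z),\mathrm{tp}(c))$ passes the plain link $(z,c)$. We begin the story with this link and continue from $c$, noting that $c\to_Pz'$.

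If $c$ is irreflexive, then $n(c)\subseteq n^+(d)\subsetneq X$, and the induction hypothesis applies to $c$. So assume that $c$ is reflexive. Then $(c,d)$ is a proper junction, and there are three cases.

*Case 1: $d\not\equiv z'$.* Then $C(d)\subseteq P$ and $d\to_Pz'$. The gap link $(c,d)$ is within $P$, and $(\mathrm{tp}(c),\mathrm{tp}(d))$ passes it by Lemma 6.2. Append this link and apply the induction hypothesis to $d$.

*Case 2: $d\equiv z'$ and $A(z')\subseteq P$.* The gap link $(c,z')$ completes the story, again by Lemma 6.2.

*Case 3: $d\equiv z'$ and $D:=A(z')\not\subseteq P$.* Here $z'$ is reflexive, and the link $(c,z')$ is not within $P$. We claim that there is a junction $(c',d')$ such that
$$c'\sim c,\qquad A(c')=A(c),\qquad A(d')\subseteq P\cap D,\qquad d'\in D\cap([y]\cup P).$$

If $A(c)$ meets $D$, then $A(c)\subseteq D$ by Lemma 4.6, because $A(c)\subseteq P$ and $D\not\subseteq P$. In this case the junction $(c,c)$ will do.

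Otherwise, choose $v\sim c$ with $x\sqsubset v\sqsubset y$. Apply Lemma 5.3 to the junction $(c,z')$ and the point $v$. This gives a junction $(c',d')$ with $c'\sim c$ and $A(c)\subseteq A(c')$, where $d'$ is a least successor of $v$ in $D$. Since $y\in D$, we have $x\sqsubset d'\sqsubseteq y$. Hence $d'\in[y]\cup P$ and $A(d')\subseteq P$. If $A(d')$ is non-empty, then it meets $D$, so $A(d')\subseteq D$ by Lemma 4.6. As $A(c)$ is disjoint from $D$, it follows that $c'\not\equiv d'$. Therefore $A(c')=A(c)$, and the claim is proved.

Choose $e\equiv z'$ with $e\sim d'$, taking $e=z'$ if $d'\sim y$. The gap link $(c',d')$ is within $P$. The pair $(\mathrm{tp}(c),\mathrm{tp}(e))$ passes it, by Lemma 6.2 applied to the junction $(c,e)$. If $d'\sim y$, this link completes the story. Otherwise $e\in P$, $e\to_Pz'$ and $n(e)\subsetneq X$, so the induction hypothesis applies to $e$. ∎

**Proposition 6.6 (threading).** Let $\ell=(x,y)$ be a link.

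1. For every $z\sim x$, some story refining $\ell$ has a thread that begins with $\mathrm{tp}(z)$.
2. For every $z'\sim y$, some story refining $\ell$ has a thread that ends with $\mathrm{tp}(z')$.

*Proof.* For a plain link, both items follow from Lemmas 4.5, 6.5 and 6.4(1). So let $\ell$ be a gap link, and put $A=A(x)$ and $D=[y]\cup A(y)$. Every story constructed below refines $\ell$ by Lemma 6.4(2), and its distinguished gap link is passed by Lemma 6.2.

We use the following consequence of Lemma 6.5. If $y$ is reflexive, $d\in A(y)$, $w\sim y$ and $d\to_{A(y)}w$, then some story within $A(y)$ has a thread from $\mathrm{tp}(d)$ to $\mathrm{tp}(w)$. We call this a *tail from $d$*. For every $d\in A(y)$ such a $w$ exists, by Lemma 4.5 applied to $(y_0,y)$, where $y_0\equiv y$ and $y_0\sim d$.

(1) Let $c$ be given by Lemma 5.1(1). Lemma 6.5, applied to the pair $(x,x)$, gives a story within $A$ from $[x]$ to $[x]$ with a thread from $\mathrm{tp}(z)$ to $\mathrm{tp}(c)$. We continue it according to three cases.

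- *Suppose that $D\subseteq A(c)$.* Choose $d\equiv c$ with $d\sim y$. Append the gap link $(x,y)$, which is passed by $(\mathrm{tp}(c),\mathrm{tp}(d))$.

- *Suppose that $A\subseteq A(y)$.* Append the gap link $(x,x)$, which is passed by $(\mathrm{tp}(c),\mathrm{tp}(c))$. Then append a tail from $c$.

- *Suppose that neither inclusion holds.* If $A(c)$ met $D$, then Lemma 4.6 would give $D\subseteq A(c)$ or $A(c)\subseteq A(y)$; the former is immediate when $y$ is irreflexive. Both are excluded, so $A(c)$ is disjoint from $D$, and hence so is $A$. Lemma 5.3 now gives a junction $(c,d)$ with $d\in D$. It is proper because $d\notin A(c)$, so $A(c)=A$. Choose $y_0\equiv y$ with $y_0\sim d$. The alphabets $A(y_0)$ and $A(d)$ are nested. Append whichever of the gap links $(x,y_0)$ and $(c,d)$ has the smaller alphabet on the right; it is passed by $(\mathrm{tp}(c),\mathrm{tp}(d))$. If $y$ is irreflexive, then $d\sim y$ and we are done. Otherwise append a tail from $d$.

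(2) Again there are three cases.

- *Suppose that $A\subseteq A(y)$.* Then $y$ is reflexive. Lemma 5.1(2) gives $c\sim y$ with $c\to_{A(y)}z'$ and $A(y)\subseteq A(c)$. Choose $z\equiv c$ with $z\sim x$. Use the gap link $(x,y)$, which is passed by $(\mathrm{tp}(z),\mathrm{tp}(c))$, followed by a tail from $c$ ending with $\mathrm{tp}(z')$.

- *Suppose that $A\not\subseteq A(y)$ and $A\subseteq A(z')$.* Then $A(y)\subseteq A(z')$ by Lemma 4.6. Choose $z\equiv z'$ with $z\sim x$. The pair $(\mathrm{tp}(z),\mathrm{tp}(z'))$ passes $\ell$ itself.

- *Suppose that $A$ is included in neither $A(y)$ nor $A(z')$.* Apply Lemma 5.4, with $E$ containing one point for each of the finitely many states occurring in $A$. We obtain a proper junction $(z,d)$ such that the same states occur in $A(z)$ and $A$. If $d=z'$, use whichever of the gap links $(x,y)$ and $(z,z')$ has the smaller alphabet on the right; it is passed by $(\mathrm{tp}(z),\mathrm{tp}(z'))$. Otherwise use the gap link $(z,d)$, which is passed by $(\mathrm{tp}(z),\mathrm{tp}(d))$, followed by a tail from $d$ ending with $\mathrm{tp}(z')$. ∎

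**Corollary 6.7.** Let $\tau$ belong to the state at some position of a story. Then some refinement of the story has a thread that takes the value $\tau$ at that position.

*Proof.* Apply Proposition 6.6(1) to each link to the right of the position in turn, and Proposition 6.6(2) to each link to the left. At each step, the type just reached is the type of some point of the corresponding moment, so the next application is possible. ∎

## 7 Completeness

It remains to pass from finite stories to a product model.

**Proposition 7.1.** Every $\Lambda$-consistent formula $\varphi$ is satisfied in a product model based on a countable strict linear order.

*Proof.* Let $\Phi$ be a finite set that contains $\varphi$ and is closed under subformulas, and choose $w\in W$ containing $\varphi$. We construct a sequence of stories, each equipped with finitely many named threads. We start with the single moment $[w]$ and the thread $\mathrm{tp}(w)$. Each later story is obtained by refinement or by appending links at the end, and all named threads are extended to it. There are two kinds of task.

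*Providing a type.* Given a position and a type in its state, we need a named thread that takes this value there. Apply Corollary 6.7 and name the new thread.

*Providing a witness.* Given a named thread $\rho$, a position $i$ and $\psi\in n(\rho(i))$, we need a later position at which $\rho$ contains $\psi$. Let $j\ge i$ be the last position with $\psi\in n(\rho(j))$, and put $X=n(\rho(j))$.

Suppose that $j$ is not the end of the story. If $\psi\in n^+(\rho(j+1))$, then $\psi\in\rho(j+1)$ by the choice of $j$, and there is nothing to do. Otherwise the link after $j$ is a gap link $(x,y)$. There is then $c\equiv x$ such that the state of $[c]$ contains an $X$-idle type $\tau$ with $\psi\in\tau$. Replace this link by the plain link $(x,c)$ followed by the gap link $(c,y)$. By Lemma 6.4(2) this is a refinement, and the proof of that lemma allows us to extend $\rho$ by $\tau$.

Suppose instead that $j$ is the end of the story. Choose $x$ of type $\rho(j)$ in the last moment, and choose $y\sqsupset x$ with $\psi\in y$. Since $x\to_{B(x,y)}y$, Lemma 6.5 gives a story with a thread from $\mathrm{tp}(x)$ to $\mathrm{tp}(y)$. Append it and extend $\rho$ accordingly. Then extend the other named threads one at a time, by applying Corollary 6.7 to the appended part. Threads that have already been extended survive these refinements.

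Each stage creates finitely many tasks, so we can schedule them so that all are eventually performed. Let $\langle T,<\rangle$ be the union of the linearly ordered sets of positions, and let $R$ be the set of named threads, now defined on all of $T$. The following properties hold.

1. For each $t\in T$, the set $\{\rho(t):\rho\in R\}$ is the state of the moment at $t$.
2. If $t<t'$, then $n^+(\rho(t'))\subseteq n(\rho(t))$ for every $\rho\in R$.
3. If $\psi\in n(\rho(t))$, then $\psi\in\rho(t')$ for some $t'>t$.

Properties 1 and 3 follow from the two kinds of task. Property 2 holds across each link by Definition 6.1, and hence between any two positions of a story.

On $T\times R$, make the variable $p$ true at $(t,\rho)$ iff $p\in\rho(t)$. We show by induction on $\psi\in\Phi$ that
$$(t,\rho)\models\psi\iff\psi\in\rho(t).$$
The Boolean cases are immediate, and the case of $\Diamond$ follows from properties 2 and 3. For $\exists$, recall that $\exists\psi$ belongs to a point of $W$ iff $\psi$ belongs to some point of the same moment, and use property 1. In particular, $\varphi$ is true at the initial position on the initial thread. ∎

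Let $\mathrm T:=p\to\Diamond p$, $\mathrm D:=\Diamond\top$ and $\mathrm{Den}:=\Diamond p\to\Diamond\Diamond p$. Recall that $\mathbf{S4.3}=\mathbf{K4.3}+\mathrm T$, and that the logic of $\langle\mathbb Q,<\rangle$ is $\mathbf{K4.3}+\mathrm D+\mathrm{Den}$. We can now state the main result.

**Theorem 7.2.** The following equalities hold, so each of the four product logics is finitely axiomatisable.

1. $\mathbf{K4.3}\times\mathbf{S5}=\mathbf L$.
2. $\mathbf{S4.3}\times\mathbf{S5}=\mathbf L+\mathrm T$.
3. $(\mathbf{K4.3}+\mathrm D)\times\mathbf{S5}=\mathbf L+\mathrm D$.
4. $\mathrm{Log}\langle\mathbb Q,<\rangle\times\mathbf{S5}=\mathbf L+\mathrm D+\mathrm{Den}$.

*Proof.* Soundness follows from Lemma 3.1. For completeness, apply Proposition 7.1 with $\Lambda$ equal to the logic on the right-hand side. This proves (1) directly.

For (2), every type satisfies $n(\tau)=n^+(\tau)$. Hence the induction in Proposition 7.1 remains correct when $<$ is replaced by $\le$.

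For (3), include $\Diamond\top$ in $\Phi$. Then $T$ has no last point, by property 3.

For (4), do the same, and add tasks that insert a new position between any two adjacent ones. In the presence of $\mathrm{Den}$ the canonical relation is dense. So a plain link $(x,y)$ is refined by the plain links $(x,v)$ and $(v,y)$, where $x\sqsubset v\sqsubset y$. A gap link $(x,y)$ is refined by the plain link $(x,x)$ followed by the gap link $(x,y)$. Both claims are instances of Lemma 6.4. The resulting order is dense and has no last point, so it is a frame for the logic of $\langle\mathbb Q,<\rangle$. ∎

## 8 Conclusion

We have shown that $\mathbf{K4.3}\times\mathbf{S5}$ is finitely axiomatisable, settling the question left open in [12]. The axioms also cover reflexive, unbounded and rational time, and no rules are needed beyond those of normal modal logic. Together with [11], this shows that finite axiomatisability of a product with $\mathbf{K4.3}$ depends on the second component: it fails for $\mathbf K$ and holds for $\mathbf{S5}$. In our proof the decisive property of $\mathbf{S5}$ is that it yields moments, whose alphabets are nested by Lemma 4.6.

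We have not determined whether $\mathrm{Lim}$ is independent of the other axioms. We have also not treated the language with a past modality, where threads would have to satisfy requirements on both sides of a gap. We expect final points to be useful there as well.
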